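# Scaling laws for the uncertainty in state and parameter estimation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uncertainty of parameters that are estimated together with the state from $D$ samples of a time series is analyzed for large $D$, using the linearized delay coordinates map. For every ergodic system it is either infinite or at most of order $D^{-1/2}$. For a class of chaotic unimodal maps that includes almost every chaotic logistic map, exactly one combination of the parameters has uncertainty of order $1/D$. After rescaling, this uncertainty has a half-normal limit distribution, whose width is given explicitly. For dissipative planar maps, a single tangency of stable and unstable manifolds is shown, under explicit conditions, to force a power law faster than $D^{-1/2}$.

---

Dynamical models in physics, physiology, and the geosciences are often calibrated against one measured signal, with the initial state and several parameters unknown. When planning such a measurement, one would like to know how much precision is gained by recording for longer. For independent samples the error falls like the inverse square root of their number. A deterministic model ties all samples together, and the answer may then be different.

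Parlitz, Schumann-Bischoff, and Luther [1] assigned to each unknown an uncertainty derived from the Jacobian matrix of the delay coordinates map (for state variables see also Ref. [2]). They computed its distribution on the attractor numerically for various reconstruction dimensions $D$. Hung [3] had observed that a few stretches of data, associated with folds of the dynamics, carry most of the information about a parameter. Horbelt and Timmer [4] found numerically that the precision can improve faster than $D^{-1/2}$, including a $1/D$ law for the logistic map, and treated special cases analytically. For uniformly hyperbolic attractors, McGoff *et al.* [5] proved consistency of maximum likelihood estimation. To our knowledge, no limit distribution of the uncertainty has been established for a smooth map with folds, and no rate faster than $D^{-1/2}$ for a chaotic planar map with unknown initial state.

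In this article we prove three results. The first is an elementary bound valid for all ergodic systems. The second, our main result, is the exact limit law for unimodal maps with any number of parameters. The third shows that tangencies accelerate estimation in the plane.

Consider a model

$$
x_{n+1}=g(x_n,\mathbf p),\qquad s_n=h(x_n), \tag{1}
$$

with state $x\in\mathbb R^M$, parameters $\mathbf p\in\mathbb R^K$, and $C^2$ functions $g$ and $h$. A sampled flow is a special case. The initial state $x_0$ is drawn from an ergodic invariant measure $\mu$ with compact support. Averages over $\mu$ are written $\langle\cdot\rangle$, the ball of radius $\delta$ about $y$ is $U_\delta(y)$, and $C$ denotes positive constants that may change from line to line.

Perturbations $\xi_0$ of the state and $\mathbf q$ of the parameters evolve according to

$$
\xi_{n+1}=A(x_n)\xi_n+B(x_n)\mathbf q,\qquad A=\partial_xg,\quad B=\partial_{\mathbf p}g. \tag{2}
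$$

The Jacobian matrix $DG$ of the delay coordinates map $G(x_0,\mathbf p)=(s_0,\dots,s_{D-1})$ sends $(\xi_0,\mathbf q)$ to the outputs $\nabla h(x_n)\cdot\xi_n$. Eliminating the unknown state defines a symmetric matrix $J_D(x_0)$ by

$$
\mathbf q^{\rm tr}J_D\,\mathbf q=\min_{\xi_0}\sum_{n=0}^{D-1}[\nabla h(x_n)\cdot\xi_n]^2 . \tag{3}
$$

The *uncertainty* of a linear combination $\mathbf a\cdot\mathbf p$ is

$$
\nu_D(\mathbf a)=\sup\{\mathbf a\cdot\mathbf q:\ \mathbf q^{\rm tr}J_D\,\mathbf q\le1\}. \tag{4}
$$

If $DG$ has full rank, then $J_D^{-1}$ is the parameter block of $(DG^{\rm tr}DG)^{-1}$, and $\nu_D(\mathbf a)^2=\mathbf a^{\rm tr}J_D^{-1}\mathbf a$. For a coordinate vector $\mathbf a$ this is the measure of Ref. [1]. It is also the Cramér–Rao bound for Gaussian noise of unit variance.

The matrices $J_D$ increase with $D$, so the kernels of $\langle J_D\rangle$ stabilize at a subspace $\mathcal N$. Let $d$ be a dimension at which this has happened. We call the parameters *identifiable* if $\mathcal N=\{0\}$.

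**Result 1.** *If $\mathbf a$ is not orthogonal to $\mathcal N$, then almost surely $\nu_D(\mathbf a)=\infty$ for all $D$. Otherwise, almost surely,*

$$
\limsup_{D\to\infty}D\,\nu_D(\mathbf a)^2\le d\;\mathbf a^{\rm tr}\langle J_d\rangle^{-1}\mathbf a , \tag{5}
$$

*where the inverse is taken on $\mathcal N^\perp$.*

The first claim holds because $J_D$ vanishes on $\mathcal N$ almost surely. For the second, restrict a minimizer in Eq. (3) to each window of $d$ consecutive samples. Every sample lies in at most $d$ windows, so

$$
d\,J_D(x_0)\ge\sum_{n=0}^{D-d}J_d(x_n).
$$

This is a form of the superadditivity of Fisher information in the presence of nuisance parameters [6]. The ergodic theorem now gives Eq. (5).

Thus a finite parameter uncertainty never saturates at a positive value. On a uniformly hyperbolic attractor of a diffeomorphism the exponent $1/2$ cannot be improved. There Eq. (2) has a bounded solution, the shadowing direction [7], and hence $J_D=O(D)$.

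To see what a fold changes, let $g$ be a $C^3$ unimodal map of an interval that maps the boundary into itself. We assume negative Schwarzian derivative, only repelling periodic orbits, and $g''(c)\ne0$ at the critical point $c$. With $c_k=g^k(c)$ and $\Delta_k=|(g^k)'(c_1)|$, we require the Collet–Eckmann condition and subexponential recurrence,

$$
\liminf_{k\to\infty}\frac{\log\Delta_k}{k}>0,\qquad \lim_{k\to\infty}\frac{\log|c_k-c|}{k}=0. \tag{6}
$$

The measure $\mu$ is the absolutely continuous invariant probability measure, with density $\varrho$. Writing $\mathbf b=\nabla_{\mathbf p}g$, define

$$
\mathbf m=\sum_{k\ge0}\frac{\mathbf b(c_k)}{(g^k)'(c_1)},\qquad
\mathbf v(x)=-\sum_{k\ge0}\frac{\mathbf b(g^kx)}{(g^{k+1})'(x)} . \tag{7}
$$

The vector $\mathbf m$ is Tsujii's transversality sum [8], and $\mathbf v$ is the shadowing direction. The observable enters through

$$
R=\lim_{L\to\infty}\ \sum_{y:\,g^L(y)=c}\frac{\varrho(y)}{|(g^L)'(y)|}
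\left[\sum_{i=0}^{L}\left(\frac{h'(y_i)}{(g^{L-i})'(y_i)}\right)^2\right]^{1/2}, \tag{8}
$$

where $y_i=g^i(y)$ and $\varrho(y)=\lim_{\delta\to0}\mu(U_\delta(y))/2\delta$. If the attractor has several bands, $L$ runs through multiples of their number.

**Result 2.** *Suppose that $\mathbf m\neq0$ and that $h'$ does not vanish identically on the support of $\mu$. If $K>1$, suppose also that the parameters are identifiable. Then $R$ exists, $0<R<\infty$, and*

$$
D\,\nu_D(\mathbf m)\ \longrightarrow\ \frac{|g''(c)|}{\sqrt{2\pi}\,R}\,|Z| \tag{9}
$$

*in distribution, where $Z$ is a standard normal variable. If $K>1$ and the columns of $Q$ form a basis of $\mathbf m^\perp$, then $Q^{\rm tr}\mathbf v$ is essentially bounded and, in probability,*

$$
D\,J_D^{-1}\ \longrightarrow\ Q\,\big\langle h'^2\,Q^{\rm tr}\mathbf v\mathbf v^{\rm tr}Q\big\rangle^{-1}Q^{\rm tr}. \tag{10}
$$

*In particular, $\sqrt D\,\nu_D(\mathbf a)$ has a finite positive limit whenever $\mathbf a$ is not a multiple of $\mathbf m$.*

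The proof uses four known facts about these maps.

(i) There are $\gamma\in(0,1]$ and arbitrarily small $\delta_0$ with the following property. A segment of $j$ steps on the attractor outside $U_{\delta_0}(c)$ expands by at least $\lambda_0^j/C_0$, where $C_0$ and $\lambda_0>1$ depend on $\delta_0$. If it ends by entering $U_{\delta_0}(c)$, it also expands by at least $\gamma$ (Ref. [9], Sec. 2).

(ii) The support of $\mu$ is a cycle of intervals. On it, $\varrho$ is bounded away from zero and the preimages of $c$ are dense [10,11].

(iii) If there is one band, then $g$ has an induced Markov map with exponential tails [9]. By Young's theorems [12] there is $\theta<1$ such that

$$
|\langle\phi\cdot\psi\circ g^n\rangle-\langle\phi\rangle\langle\psi\rangle|\le C\theta^n\|\phi\|_{\rm Lip}\|\psi\|_\infty,
\qquad \|\mathcal L^n\phi_0-\varrho\|_{L^1}\le C\theta^n. \tag{11}
$$

Here $\mathcal L$ is the Frobenius–Perron operator, and $\phi_0$ is a fixed Lipschitz probability density supported in the inducing interval.

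(iv) An inverse branch $\zeta$ of $g^n$ defined on $U_{2r}(y)$ satisfies $|\zeta''/\zeta'|\le C/r$ on $U_{3r/2}(y)$. This is the Koebe principle [11].

We proceed in five steps. The first bounds derivatives from below, using the binding argument of Benedicks and Carleson [13]. Let $\delta=|x_0-c|>0$ be small, and let $\ell$ be the first index with $\Delta_\ell\ge\delta^{-3/2}$. By Eq. (6), $\ell=O(\log\delta^{-1})$ and $|c_k-c|\ge\delta^{1/10}$ for $1\le k\le\ell+1$. For $y$ between $x_1$ and $c_1$ and for $k\le\ell$,

$$
\left|\frac{(g^k)'(y)}{(g^k)'(c_1)}-1\right|\le C\delta^{19/10}\sum_{i<k}\Delta_i\le\frac12,
\qquad |g^k(y)-c_{k+1}|\le C\delta^2\Delta_k . \tag{12}
$$

This follows by induction. The bound $1/2$ implies the second estimate by the mean value theorem. The second estimate for all $i<k$ implies the first for $k$, because $|g'(c_{i+1})|\ge\delta^{1/10}/C$ and $\ell\delta^{2/5}\to0$. Consequently $|(g^{k+1})'(x_0)|\ge\delta\Delta_k/C$, and the full binding period of $\ell+1$ steps expands by at least $\delta^{-1/2}/C$.

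Divide an orbit on the attractor into blocks, each consisting of a segment outside $U_{\delta_0}(c)$ followed by a binding period. Choose $\delta_0$ small and then $\lambda>1$ close to one. By (i), a complete block of length $n$ expands by at least $2\lambda^n$. An unfinished last block of length $n$ expands by at least $\lambda^n/C$, or by $\delta\lambda^n/C$ if it has entered $U_{\delta_0}(c)$ at distance $\delta$ from $c$. Therefore

$$
|(g^n)'(x_0)|\ge C^{-1}\lambda^n\min_{0\le j<n}|x_j-c| . \tag{13}
$$

If $y$ lies on the attractor and $g^j(y)=c$, take $n=j+1$, divide by $|x_j-c|$, and let $x_0\to y$. This gives

$$
|(g^j)'(y)|\ge\lambda^j/C. \tag{14}
$$

The second step describes $\mu$ near $c$ and its preimages. For now we assume that there is one band. We claim that for each $y$ with $g^j(y)=c$, $j\ge0$, there is a number $\varrho(y)$ such that

$$
\int_{U_\delta(y)}|\varrho(x)-\varrho(y)|\,dx=O(\delta^{3/2}). \tag{15}
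$$

We also claim that, for any fixed $C_1$,

$$
\mu\big(U_\delta(c)\cap g^{-k}U_\delta(c)\big)=O(\delta^{3/2})\qquad\text{uniformly in }1\le k\le C_1\log\delta^{-1}. \tag{16}
$$

Put $r=\delta^{1/4}$. Since $|c_n-y|\ge|c_{n+j}-c|/C$, the interval $U_{2r}(y)$ contains no $c_n$ with $1\le n\le C_1\log\delta^{-1}$ once $\delta$ is small. All inverse branches $\zeta$ of these iterates are then defined on $U_{2r}(y)$. Their images are disjoint, so (iv) gives $\sum_\zeta|\zeta'|\le C/r$ on $U_r(y)$. Hence $\mathcal L^n\phi_0=\sum_\zeta(\phi_0\circ\zeta)|\zeta'|$ varies by at most $C\delta/r^2=C\delta^{1/2}$ on $U_\delta(y)$.

Choose $n=O(\log\delta^{-1})$ with $\theta^n\le\delta^2$. Then Eq. (11) yields Eq. (15) with some constant $\varrho_\delta$ in place of $\varrho(y)$. For $\delta/2\le\delta'\le\delta$ it follows that $|\varrho_\delta-\varrho_{\delta'}|\le C\delta^{1/2}$. So $\varrho_\delta$ converges at the rate $\delta^{1/2}$, which proves Eq. (15).

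For Eq. (16), take $y=c$ and a branch $\zeta$ of $g^{-k}$. The interval $\zeta(U_{2r})$ does not contain $c$. By (iv), the length of $\zeta(U_r)$ is therefore at most $C$ times its distance from $c$. The intervals $\zeta(U_r)$ that meet $U_\delta(c)$ thus have total length $O(\delta)$. In each of them, $\zeta(U_\delta)$ occupies a fraction $O(\delta/r)$. The set in Eq. (16) has length $O(\delta^{7/4})$, and Eq. (15) bounds its measure as claimed.

In particular, $u_n=1/|x_n-c|$ satisfies $\mu(u_n>t)\le C/t$. Treat the terms with $u_n>tD$ by a union bound and the others by Markov's inequality. This gives

$$
\mu\Big(\sum_{n<D}u_n^2>t^2D^2\Big)\le C/t . \tag{17}
$$

The same holds with any fixed preimage of $c$ in place of $c$.

The third step is a limit theorem for functions with poles. It follows the familiar route from Poisson statistics of close returns [14,15] to stable laws [16]. Let $Y_L=g^{-L}(c)$. Suppose that $F\ge0$ is bounded outside every neighborhood of $Y_L$, and that $(x-y)^2F(x)\to\alpha_y^2$ as $x\to y\in Y_L$, with $\alpha_y\ge0$. Then, in distribution,

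$$
\frac1{D^2}\sum_{n<D}F(x_n)\ \longrightarrow\ \frac{2\pi}{Z^2}\Big(\sum_{y\in Y_L}\varrho(y)\alpha_y\Big)^2 . \tag{18}
$$

For every $\varepsilon>0$, the function $F$ differs from $\sum_y\alpha_y^2(x-y)^{-2}$ by at most $\varepsilon\sum_y(x-y)^{-2}+C_\varepsilon$. By Eq. (17) we may therefore assume that they are equal. Multiply each pole by $\chi(D(x-y)/H)$, where $\chi$ is a Lipschitz cutoff equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. Call the result $\tilde F$. This changes the left side of Eq. (18) by $O(1/H)$ in mean, uniformly in $D$.

For fixed $s>0$, let $\Phi=1-\exp(-s\tilde F/D^2)$. Then $\|\Phi\|_{\rm Lip}=O(D)$ and $\langle\Phi\rangle=O(1/D)$, and $g^L$ maps the support of $\Phi$ into $U_{C/D}(c)$. The Laplace transform we need is $S_D$, where $S_n=\langle\prod_{k<n}[1-\Phi(x_k)]\rangle$. By stationarity,

$$
S_n-S_{n+1}=\Big\langle\Phi(x_0)\prod_{k=1}^n[1-\Phi(x_k)]\Big\rangle .
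$$

Let $T$ be a large multiple of $\log D$. Omitting the factors with $k<T$ costs $O(TD^{-3/2})$ by Eq. (16). The remaining product decouples from $\Phi(x_0)$ with error $O(D\theta^T)=O(D^{-2})$ by Eq. (11), and its mean is $S_n+O(T/D)$. Hence $S_{n+1}=(1-\langle\Phi\rangle)S_n+o(1/D)$, uniformly in $n$. With Eq. (15) this gives

$$
-\log S_D\to\sum_y\varrho(y)\int_{-\infty}^{\infty}\big(1-e^{-s\alpha_y^2\chi(t/H)/t^2}\big)\,dt .
$$

As $H\to\infty$, the right side tends to $2\sqrt{\pi s}\sum_y\varrho(y)\alpha_y$. Since $1/Z^2$ has Laplace transform $e^{-\sqrt{2s}}$, Eq. (18) follows.

If there are $P>1$ bands, apply the second and third steps to the renormalized map $g^P$ around $c$, with $L$ a multiple of $P$. Points of $Y_L$ outside the central band lie off the attractor and play no role. The density is multiplied by $P$ and the number of steps is divided by $P$, so Eqs. (17) and (18) are unchanged.

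The fourth step treats the direction transverse to $\mathbf m^\perp$. By invariance of $\mu$, the weight $\varrho(y)/|(g^L)'(y)|$ of a point $y\in Y_L$ is the sum of the weights of its preimages at any deeper level. The total weight is thus $\varrho(c)$. Passing to a preimage only adds terms inside the brackets of Eq. (8), so that sequence is nondecreasing. It is bounded by Eq. (14). It is eventually positive by (ii) and the assumption on $h'$. Hence $0<R<\infty$.

Let $\mathbf v_L$ contain the terms $k\le L$ of $\mathbf v$. Equation (13) gives

$$
|\mathbf v(x_n)|\le C\sum_{j\ge0}\lambda^{-j}u_{n+j},\qquad
|(\mathbf v-\mathbf v_L)(x_n)|\le C\sum_{j\ge0}\lambda^{-\max(j,L)}u_{n+j}.
$$

So the series for $\mathbf v$ converges absolutely almost everywhere, and $\langle|\mathbf v|^{3/4}\rangle<\infty$. Minkowski's inequality, subadditivity of the square root, and Eq. (17) imply

$$
\Big\langle\Big[D^{-2}\sum_{n<D}|(\mathbf v-\mathbf v_L)(x_n)|^2\Big]^{1/4}\Big\rangle\le C(L+1)\lambda^{-L/2}. \tag{19}
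$$

Fix $\mathbf q_0$ with $\mathbf m\cdot\mathbf q_0=1$. Let $m_i=1+O(\lambda^{-i})$ be the sum of the terms $k\le i$ in the series for $\mathbf m\cdot\mathbf q_0$. The function $\mathbf v_L\cdot\mathbf q_0$ can be singular only on the disjoint finite sets $Y_0,\dots,Y_L$. For $y\in Y_j$, the chain rule gives

$$
\lim_{x\to y}\,[g^j(x)-c]\;\mathbf v_L(x)\cdot\mathbf q_0=-\frac{m_{L-j}}{g''(c)\,(g^j)'(y)} .
$$

Up to a bounded function, $(h'\mathbf v_L\cdot\mathbf q_0)^2=\sum_{j\le L}F_j$, where $F_j$ is its restriction to a small neighborhood of $Y_j$. Replacing $F_j$ by $F_j\circ g^{L-j}$ changes its sum along the orbit by at most $2L$ terms of fixed distribution. These vanish in probability after division by $D^2$. We may therefore apply Eq. (18) to $F=\sum_jF_j\circ g^{L-j}$, for which

$$
\alpha_y=\frac1{|g''(c)(g^L)'(y)|}\left[\sum_{i=0}^L\left(\frac{m_i\,h'(y_i)}{(g^{L-i})'(y_i)}\right)^2\right]^{1/2}.
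$$

By Eq. (14), replacing every $m_i$ by $1$ changes the square root by $O(\sqrt{L+1}\,\lambda^{-L})$. Thus $\sum_y\varrho(y)\alpha_y\to R/|g''(c)|$. Since Eq. (19) is uniform in $D$, we may let $L\to\infty$ and obtain, in distribution,

$$
\frac1{D^2}\sum_{n<D}[h'(x_n)\,\mathbf v(x_n)\cdot\mathbf q_0]^2\ \longrightarrow\ \frac{2\pi R^2}{g''(c)^2Z^2}. \tag{20}
$$

The fifth step treats the remaining directions and the unknown state. If $\mathbf m\cdot\mathbf q=0$, then $\mathbf v\cdot\mathbf q$ is essentially bounded. Baladi and Smania [17] proved this for perturbations of the form $X\circ g$, and we adapt their grouping of the series to general $b=\mathbf b\cdot\mathbf q$.

Take $x_0$, $\delta$, and $\ell$ as in the first step. Applying Eq. (13) along the critical orbit and using Eq. (6), we get, for small $\varepsilon>0$,

$$
\sum_{i<k}\Delta_i\le C\delta^{-1/10}\Delta_k\quad(k\le\ell),\qquad
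\sum_{k>\ell}\Delta_k^{-1}\le C_\varepsilon e^{\varepsilon\ell}\Delta_\ell^{-1}\le C\delta .
$$

By Eq. (12), $b(x_k)/(g^k)'(x_1)$ then differs from $b(c_k)/(g^k)'(c_1)$ by $O(\delta^{9/5})$ for $1\le k\le\ell$, and by $O(\delta)$ for $k=0$. The full sum along the critical orbit vanishes, so

$$
\sum_{k\le\ell}\frac{b(x_k)}{(g^{k+1})'(x_0)}=\frac{O(\delta)}{g'(x_0)}=O(1).
$$

Together with (i), this shows that each block contributes to $\mathbf v\cdot\mathbf q$ a bounded amount, divided by the expansion of the preceding blocks. Each block expands by at least $2$, so the sum is bounded.

Since $\mathbf v\circ g=g'\mathbf v+\mathbf b$, the general solution of Eq. (2) is $\xi_n=\mathbf v(x_n)\cdot\mathbf q+\beta\,(g^n)'(x_0)$. Put $\mathbf V_n=h'(x_n)\mathbf v(x_n)$ and $e_n=h'(x_n)(g^n)'(x_0)$. Minimizing over $\beta$ gives

$$
J_D=\sum_{n<D}\mathbf V_n\mathbf V_n^{\rm tr}-\mathbf w_D\mathbf w_D^{\rm tr},\qquad
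\mathbf w_D=\frac{\sum_{n<D}e_n\mathbf V_n}{(\sum_{n<D}e_n^2)^{1/2}}, \tag{21}
$$

with $\mathbf w_D=0$ if the denominator vanishes.

Extend the orbit to a stationary two-sided sequence, divide the $e_n$ by $(g^D)'(x_0)$, and shift time by $D$. Up to sign, $\mathbf w_D$ has the distribution of

$$
\frac{\sum_{j=1}^D\hat e_j\mathbf V_{-j}}{(\sum_{j=1}^D\hat e_j^2)^{1/2}},\qquad \hat e_j=\frac{h'(x_{-j})}{(g^j)'(x_{-j})}.
$$

By the Borel–Cantelli lemma, $u_{-j}$ and $|\mathbf V_{-j}|$ are almost surely $O(j^2)$. So $\hat e_j$ decays exponentially by Eq. (13). The denominator is eventually positive by ergodicity. The quotient therefore converges almost surely, and $\mathbf w_D$ is bounded in probability.

Now express $J_D$ in the rescaled basis $N_D=(\mathbf q_0/D,\;Q/\sqrt D)$. The term containing $\mathbf w_D$ disappears in the limit. The off-diagonal block of the other term is at most $CD^{-3/2}\sum_{n<D}|\mathbf v(x_n)|$. This is $O(D^{-1/6})$ in probability, because $\langle|\mathbf v|^{3/4}\rangle<\infty$. Equation (20) and the ergodic theorem give

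$$
N_D^{\rm tr}J_DN_D\ \longrightarrow\ {\rm diag}\left(\frac{2\pi R^2}{g''(c)^2Z^2},\ \big\langle h'^2Q^{\rm tr}\mathbf v\mathbf v^{\rm tr}Q\big\rangle\right).
$$

The second block is invertible, since a null vector would give a nonzero element of $\mathcal N$. Inverting, and using $\mathbf m^{\rm tr}N_D=(1/D,0)$ and $\sqrt D\,N_D\to(0,Q)$, proves Eqs. (9) and (10).

As an example, take the logistic map $g=px(1-x)$. Avila and Moreira [18] proved Eq. (6) for Lebesgue almost every $p\in(3,4]$ without a periodic attractor. For Collet–Eckmann quadratic maps the transversality sum does not vanish [19,20]. This does not depend on the normal form, since a parameter-dependent affine conjugacy adds only a telescoping series. Hence Eq. (9) holds for almost every chaotic logistic map and every observable with $h'\not\equiv0$ on the attractor.

For $p=4$ and $h(x)=x$ the constant can be evaluated by hand. Here $m=1/4$, $g''=-8$, and $\varrho(x)=1/(\pi\sqrt{x(1-x)})$, so all weights in Eq. (8) equal $2^{1-L}/\pi$. In the coordinate $t=2x-1$, the preimages of $c$ are generated by $t_0=0$ and $t_{j+1}=\pm\sqrt{(1-t_j)/2}$, with independent fair signs. Then $R$ is $2/\pi$ times the mean of $\sqrt W$, where

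$$
W=\sum_{j\ge0}4^{-j}(1-t_j^2)=\frac76+\frac18\sum_{j\ge1}4^{-j}t_j .
$$

The $t_j$ with $j\ge1$ are uncorrelated, with mean zero and variance $1/2$. So $W$ has mean $7/6$ and variance $1/1920$. Since $W\ge1$, Taylor's theorem puts the mean of $\sqrt W$ within $10^{-4}$ of $\sqrt{7/6}$. The uncertainty of $p$ therefore satisfies

$$
D\,\nu_D\ \longrightarrow\ \sigma_*|Z|,\qquad \sigma_*\approx18.57 . \tag{22}
$$

It keeps fluctuating from one record to another, by an amount comparable to its size, however long the records are.

We now turn to invertible maps. Let $g$ be a $C^2$ diffeomorphism of the plane or of a flat torus. Let $\mu$ be an SRB measure, that is, one with a positive Lyapunov exponent and absolutely continuous conditional measures on unstable manifolds. Let $\Lambda$ and $\Lambda'$ be periodic saddle orbits or transitive horseshoes, possibly equal. We assume:

(a) For a set of $x$ of positive measure, $W^u(x)$ crosses the stable manifold of a periodic orbit in $\Lambda$ transversally.

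(b) An unstable manifold of $\Lambda$ is tangent to a stable manifold of $\Lambda'$ at a point $z$.

(c) For some fixed reconstruction dimension, $\partial_xG$ has rank two on $\Lambda\cup\Lambda'$.

Choose $\kappa>0$ such that, on $\Lambda$ and for all $n\ge1$,

$$
\|Dg^n|_{E^u}\|\;\|Dg^n|_{E^s}\|^{\kappa}\le C, \tag{23}
$$

where $E^u$ and $E^s$ are the unstable and stable directions. If $|\det Dg|<1$ on $\Lambda$, the product of the two norms decays exponentially, and some $\kappa<1$ works. For a dissipative periodic saddle with multipliers $\lambda_u$ and $\lambda_s$, one can take $\kappa=\log|\lambda_u|/\log|\lambda_s|^{-1}$. Then $1+\kappa$ is its Lyapunov dimension.

Let $z_k=g^k(z)$, and let $\mathbf n$ be a unit normal to the common tangent at $z$. The role of the transversality sum is played by the Melnikov vector

$$
\mathbf m^{\rm tr}=\sum_{k\in\mathbb Z}\psi_{k+1}B(z_k),\qquad \psi_k=\mathbf n^{\rm tr}[Dg^k(z)]^{-1}, \tag{24}
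$$

which measures how the parameters unfold the tangency.

**Result 3.** *Assume (a)–(c), $\mathbf m\ne0$, and identifiable parameters. Then, almost surely,*

$$
\limsup_{D\to\infty}\frac{\log\nu_D(\mathbf m)}{\log D}\le-\frac1{1+\kappa}. \tag{25}
$$

*For an area-contracting map the uncertainty thus decays with an exponent strictly larger than $1/2$.*

We first show that one close passage near $z$ suffices to determine $\mathbf m\cdot\mathbf p$ accurately. Let $n_k=|Dg^k(z)\mathbf n|$. In each time direction the orbit of $z$ approaches a hyperbolic set. The common tangent contracts, the image of $\mathbf n$ expands at a uniform exponential rate, and the angle between them stays bounded below. Hence $|\psi_k|\le C/n_k$, and $\|Dg^{k-j}(z_j)\|\le Cn_k/n_j$ for $j$ between $0$ and $k$.

Suppose an orbit passes within $\delta$ of $z$, and label that time $0$. Fix a small $\varepsilon_0$. Let $k_-<0<k_+$ be the first times in each direction with $n_k\ge\varepsilon_0/\delta$. Then $k_+-k_-=O(\log\delta^{-1})$, and

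$$
|x_k-z_k|\le C\delta n_k\qquad(k_-\le k\le k_+).
$$

This follows by induction, because the quadratic Taylor remainders contribute at most $C\sum_j(n_k/n_j)(\delta n_j)^2\le C\varepsilon_0\delta n_k$.

Multiply Eq. (2) by $\psi_{k+1}$ and use $\psi_{k+1}A(z_k)=\psi_k$. Summing over $k_-\le k<k_+$ gives

$$
\sum_k\psi_{k+1}B(x_k)\mathbf q=\psi_{k_+}\xi_{k_+}-\psi_{k_-}\xi_{k_-}+\sum_k\psi_{k+1}[A(z_k)-A(x_k)]\xi_k .
$$

Every coefficient of a $\xi_k$ on the right is $O(\delta)$. The left side is $\mathbf m\cdot\mathbf q+O(\delta\log\delta^{-1})|\mathbf q|$.

Condition (c) extends to neighborhoods of $\Lambda$ and $\Lambda'$. After increasing the fixed dimension it also covers the finitely many remaining $z_k$, since $Dg$ is invertible. So for small $\varepsilon_0$ we have $|\xi_k|\le C(|\mathbf q|+\Omega)$, where $\Omega$ is the Euclidean norm of the outputs of the record. This requires only that the record extend a fixed number of steps beyond the window. Minimizing $\Omega$ over the initial perturbation yields

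$$
|\mathbf m\cdot\mathbf q|\le C\delta\log\delta^{-1}\left(|\mathbf q|+\sqrt{\mathbf q^{\rm tr}J_D\mathbf q}\right). \tag{26}
$$

By Result 1, almost surely $J_D$ exceeds the unit matrix for large $D$. Then $\nu_D(\mathbf m)\le C\delta\log\delta^{-1}$.

Fix $\kappa<\kappa'<\kappa''$. It remains to show that almost surely, for all large $D$, the orbit comes within $2D^{-1/(1+\kappa'')}$ of $z$ between the times $D/3$ and $2D/3$. No mixing assumption is needed for this.

Let $f$ be a sufficiently high iterate of $g$. By Eq. (23) and continuity, there are narrow stable cones near $\Lambda$, a small radius $\varepsilon_1$, and a bounded function $\sigma\ge2$ with the following properties for $x$ near $\Lambda$. On $U_{2\varepsilon_1}(x)$, the map $f^{-1}$ preserves the cones and stretches their vectors by at least $\sigma(x)$. On $U_{2\varepsilon_1}(f^{-1}x)$, the map $f$ has Lipschitz constant at most $\sigma(x)^{\kappa'}$.

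Fix a preimage of $z$ whose backward orbit stays within $\varepsilon_2\ll\varepsilon_1$ of $\Lambda$. Take a segment of half-length $\delta$ centered there and tangent to the cones. Apply $f^{-1}$ repeatedly, trimming to half-length $\varepsilon_1$, until the product $\Pi$ of the factors $\sigma$ first exceeds $\varepsilon_1/\delta$. This takes $O(\log\delta^{-1})$ steps. It produces a curve $S$ of half-length $\varepsilon_1$, tangent to the cones and centered within $\varepsilon_2$ of $\Lambda$. The corresponding iterate of $g$ carries every point within distance $\delta\Pi^{-\kappa'}\ge\delta^{1+\kappa'}/C$ of $S$ into $U_{C\delta}(z)$.

By compactness there is a finite list of local unstable manifolds of $\Lambda$ such that each possible $S$ crosses one of them. The crossing is uniformly transverse and away from the ends, so it persists for $C^1$-close curves. Each manifold in the list is a $C^1$ limit of arcs of the unstable manifold of the periodic orbit in (a). By the inclination lemma [21], any arc crossing the stable manifold of that orbit transversally has finitely many iterates that contain approximations to the whole list. Such an arc therefore contains a set of length at least $\delta^{1+\kappa'}/C$ that reaches $U_\delta(z)$ within $C\log\delta^{-1}$ steps, with $C$ depending on the arc.

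Next we use the measurable partition $\eta$ of Ledrappier and Strelcyn [22]. Its elements are bounded subsets of unstable manifolds, $\eta(x)$ contains a neighborhood of $x$ in $W^u(x)$ almost surely, and $g^{-1}\eta$ refines $\eta$. The conditional measures $\mu_{\eta(x)}$ have positive continuous densities [23].

A crossing point on $W^u(x)$ approaches the orbit of $x$ in backward time. By (a) and Poincaré recurrence, a set of elements of positive measure thus contains arcs of the kind just described. Taking $C$ large, we obtain a union $\Gamma$ of elements, with $\mu(\Gamma)>0$, such that for $x\in\Gamma$, $\delta<1/C$, and $j\ge0$,

$$
\mu_{\eta(x)}\{\text{orbit enters }U_\delta(z)\text{ within }C\log\delta^{-1}\text{ steps}\}\ge\frac{\delta^{1+\kappa'}}{C},
\qquad {\rm diam}\,g^{-j}\eta(x)\le Ce^{-j/C}. \tag{27}
$$

Put $\delta=D^{-1/(1+\kappa'')}$, and let the integer $T$ be a large multiple of $\log D$. Let $t_1$ be the first visit to $\Gamma$ after time $D/3$, and $t_{i+1}$ the first visit at or after $t_i+2T$. These are stopping times for the increasing $\sigma$-algebras $\mathcal F_t$ generated by $g^{-t}\eta$. Let $E_i$ be the event of entering $U_\delta(z)$ during $[t_i,t_i+T]$, and let

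$$
\hat E_i=\{\mu(E_i\mid\mathcal F_{t_{i+1}})>0\}.
$$

Then $\hat E_i$ belongs to $\mathcal F_{t_{i+1}}$ and contains $E_i$ up to a null set. By Eq. (27), its conditional probability given $\mathcal F_{t_i}$ is at least $\delta^{1+\kappa'}/C$. An orbit in $\hat E_i$ shares its element of $\eta$ at time $t_{i+1}$ with an orbit in $E_i$. By the diameter bound in Eq. (27), it therefore enters $U_{2\delta}(z)$ during $[t_i,t_i+T]$.

Let $N=\lfloor\mu(\Gamma)D/(12T)\rfloor$. The probability that none of $\hat E_1,\dots,\hat E_N$ occurs is at most $\exp(-N\delta^{1+\kappa'}/C)$, which is summable in $D$. The ergodic theorem gives $t_{N+1}\le2D/3$ for all large $D$, almost surely. The Borel–Cantelli lemma now provides the required passage. Equation (26), with $\kappa''\downarrow\kappa$, proves Eq. (25).

The Ikeda map studied in Ref. [1] has constant Jacobian determinant $0.81$, so each of its saddles and horseshoes admits $\kappa<1$. Tangencies of horseshoes can persist on open sets of parameters [24]. If $K$ tangencies satisfy our assumptions with independent Melnikov vectors, then every parameter beats the square-root law, because $\nu_D$ is a seminorm. We have not, however, verified the existence of an SRB measure or conditions (a)–(c) at the standard Ikeda parameters, and Eq. (25) is only an upper bound.

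In summary, the dependence of parameter uncertainty on the length of the record is governed by the folds of the dynamics. The square-root law is guaranteed for identifiable parameters and is exact for uniformly hyperbolic maps. A quadratic critical point improves one combination of parameters to the random $1/D$ law of Eq. (9), and a dissipative tangency gives at least the rate in Eq. (25). Like the measure of Ref. [1], these results describe the linearized problem, in which the noise amplitude tends to zero before $D$ grows. They do not assert that an estimator attains these rates at a fixed noise level.

---

[1] U. Parlitz, J. Schumann-Bischoff, and S. Luther, Phys. Rev. E **89**, 050902(R) (2014).

[2] M. Casdagli, S. Eubank, J. D. Farmer, and J. Gibson, Physica D **51**, 52 (1991).

[3] E. S. Hung, *Parameter Estimation in Chaotic Systems*, MIT Artificial Intelligence Laboratory Technical Report 1541 (1995).

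[4] W. Horbelt and J. Timmer, Phys. Lett. A **310**, 269 (2003).

[5] K. McGoff, S. Mukherjee, A. Nobel, and N. Pillai, Ann. Stat. **43**, 1 (2015).

[6] A. Kagan and C. R. Rao, J. Stat. Plan. Inference **116**, 343 (2003).

[7] Q. Wang, SIAM J. Numer. Anal. **52**, 156 (2014).

[8] M. Tsujii, Invent. Math. **111**, 113 (1993).

[9] H. Bruin, S. Luzzatto, and S. van Strien, Ann. Sci. Éc. Norm. Supér. **36**, 621 (2003).

[10] G. Keller, Ergod. Theory Dyn. Syst. **10**, 717 (1990).

[11] W. de Melo and S. van Strien, *One-Dimensional Dynamics* (Springer, Berlin, 1993).

[12] L.-S. Young, Isr. J. Math. **110**, 153 (1999).

[13] M. Benedicks and L. Carleson, Ann. Math. **122**, 1 (1985).

[14] P. Collet, Ergod. Theory Dyn. Syst. **21**, 401 (2001).

[15] A. C. M. Freitas and J. M. Freitas, Ergod. Theory Dyn. Syst. **28**, 1117 (2008).

[16] M. Tyran-Kamińska, Stoch. Dyn. **10**, 263 (2010).

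[17] V. Baladi and D. Smania, Ann. Sci. Éc. Norm. Supér. **45**, 861 (2012).

[18] A. Avila and C. G. Moreira, Ann. Math. **161**, 831 (2005).

[19] G. Levin, Fund. Math. **171**, 177 (2002).

[20] A. Avila, Nonlinearity **15**, 695 (2002).

[21] J. Palis and F. Takens, *Hyperbolicity and Sensitive Chaotic Dynamics at Homoclinic Bifurcations* (Cambridge University Press, Cambridge, 1993).

[22] F. Ledrappier and J.-M. Strelcyn, Ergod. Theory Dyn. Syst. **2**, 203 (1982).

[23] F. Ledrappier and L.-S. Young, Ann. Math. **122**, 509 (1985).

[24] S. E. Newhouse, Publ. Math. IHÉS **50**, 101 (1979).
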